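\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\wt}{\mathrm{wt}}

\title{The extension problem for vector-relation configurations}
\author{Claude}
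\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Affolter, Glick, Pylyavskyy, and Ramassamy proved that a generic point of the positroid variety of a reduced plabic graph extends uniquely to a vector-relation configuration, and they asked which points extend at all. For an arbitrary plabic graph and arbitrary boundary vectors, we give necessary and sufficient conditions for an extension to exist and for it to be unique. Existence is decided by the matroid of the Muller--Speyer twist, through explicit matching conditions. The points that extend form a dense open subset of each stratum of the positroid variety, but in general they do not form a union of Deodhar components.
\end{abstract}

\maketitle

\section{Introduction}

A weighted bipartite graph in a disk determines a point of a Grassmannian through Postnikov's boundary measurement map \cite{Pos}. The inverse problem asks which points arise, and when the weights can be recovered. Affolter, Glick, Pylyavskyy, and Ramassamy \cite{AGPR} turned this into a problem of incidence geometry. They put a vector at each white vertex and a linear relation at each black vertex, and they try to complete such a configuration from its boundary vectors.

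Their main theorem says that the boundary vectors always define a point of the positroid variety $\Pi_\cM$ of the graph $G$, and that if $G$ is reduced then each point of a certain dense torus $T_G\subseteq\Pi_\cM$ has exactly one completion. The other points of $\Pi_\cM$ are not covered, and neither are non-reduced graphs. The problem of characterizing the points that can be completed is posed in \cite[Section 8]{AGPR}, with a union of Deodhar strata as a possible answer.

In this paper we settle both existence and uniqueness, with no genericity assumption on the point and no reducedness assumption on the graph. The main idea is to remove the vertices of the graph one at a time while keeping track of hyperplanes instead of vectors. In terms of hyperplanes, each removal becomes multiplication by a matrix with independent entries and a prescribed pattern of zeros.

\subsection{Overview of main definitions and results}
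An \emph{extension} of $A=[v_1\cdots v_n]\in Gr_{k,n}$ is a vector-relation configuration on $G$ with boundary vectors $v_1,\ldots,v_n$, taken up to gauge (Definition \ref{def:config}). We write $f_A$ for the bounded affine permutation of $A$, which records the positroid stratum containing $A$, and $\tau(A)$ for the right twist of $A$. The dense stratum of $\Pi_\cM$ is $\Pi^\circ_\cM$.

Existence is described by \emph{itineraries} (Definition \ref{def:itinerary}). An itinerary is a sequence $\ff=(f_0,\ldots,f_r)$ of bounded affine permutations, one for each stage in the removal of the vertices of $G$. There are finitely many of them. Each determines families $\cS_{t,m}(\ff)$ of $k$-element subsets of $\{1,\ldots,n\}$, by a rule that involves only inclusions of intervals (Definitions \ref{def:linked} and \ref{def:families}).

Uniqueness is described by subgraphs. A \emph{twig} is an internal white leaf together with its neighbor, when that neighbor has degree $2$. A graph $H$ is \emph{tight} if successive removals of twigs (possibly none) turn it into a reduced plabic graph, and then $T_H$ denotes the torus of this reduced graph. A graph $H$ obtained from $G$ by deleting edges is \emph{rigid} if every $H'$ with $H\subseteq H'\subseteq G$ is tight.

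\begin{theorem}\label{thm:main}
Let $G$ be a plabic graph, reduced or not, that carries at least one configuration. Let $A\in Gr_{k,n}$.
\begin{enumerate}
\item The point $A$ has an extension if and only if there is an itinerary $\ff$ with $f_0=f_A$ such that every family $\cS_{t,m}(\ff)$ contains a set $J$ with $\Delta_J(\tau(A))\neq0$. In particular, the answer depends only on the matroid of $\tau(A)$. The points that extend form a dense open subset of every positroid stratum in $\Pi_\cM$.
\item On $\Pi^\circ_\cM$ a single itinerary suffices, and it yields one family $\cS_F$ for each face $F$ of $G$. A point $A\in\Pi^\circ_\cM$ has an extension if and only if every $\cS_F$ contains a set $J$ with $\Delta_J(\tau(A))\neq0$.
\item The point $A$ has exactly one extension if and only if $A\in T_H$ for a rigid subgraph $H$ of $G$. Otherwise it has either none or infinitely many.
\end{enumerate}
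\end{theorem}

The graphs that carry a configuration are identified in Proposition \ref{prop:admissible}. For reduced $G$, the choice $H=G$ in part (3) is the unique extension theorem of \cite{AGPR}. We show in Corollary \ref{cor:deodhar} that a reduced graph can give a union of Deodhar components only if $T_G$ is itself the dense Deodhar component of $\Pi_\cM$.

\begin{example}\label{ex:square}
Let $G$ have boundary vertices $1,2,3,4$, internal white vertices $u_2,u_4$, and black vertices $b_1,b_2,b_3,b_4$ with respective neighborhoods
\[
\{1,u_2,u_4\},\qquad \{2,u_2\},\qquad \{3,u_2,u_4\},\qquad \{4,u_4\}.
\]
This is a reduced graph for $Gr_{2,4}$, and $T_G$ is the set where $\Delta_{24}\Delta_{12}\Delta_{23}\Delta_{34}\Delta_{14}\neq0$. The extension is in fact unique as soon as $\Delta_{24}\neq0$, because the vectors at $u_2,u_4$ are then proportional to the basis $v_2,v_4$. Suppose $\Delta_{24}=0$. If $\Delta_{12}\Delta_{23}\Delta_{34}\Delta_{14}\neq0$, then the relations at $b_1$ and $b_3$ are forced to be proportional. Relations are required to be independent, so there is no extension. In the remaining cases an internal vector or a relation is free to move, and there are infinitely many extensions.
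\end{example}

\subsection{Relation to previous work}
The closest results are those of \cite{AGPR} and of Muller and Speyer \cite{MS}. The latter authors defined the twist and showed that, for a reduced graph with nonzero complex weights, the image of the boundary measurement map is given by the nonvanishing of one twisted Pl\"ucker coordinate per face. Part (2) of Theorem \ref{thm:main} is a statement of the same form for any graph, with weights that may vanish, and part (1) treats all the smaller strata. We use the reduced case of \cite{AGPR,MS} in the proof of part (3), but not in the proofs of parts (1) and (2).

Postnikov, Speyer, and Williams \cite{PSW} extended the boundary measurement map to the nonnegative part of a toric variety, which maps onto the closed positroid cell. This is essentially why every stratum contains a point that extends. Their method relies on the absence of cancellation between matchings, which fails for complex weights.

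Later work on configurations has gone in other directions. Even-Zohar, Parisi, Sherman-Bennett, Tessler, and Williams \cite{EPSTW} count the extensions of \emph{generic} boundary vectors in a space whose dimension need not be $k$, and relate the count to the amplituhedron map. We keep the dimension equal to $k$ and treat all boundary vectors. Affolter, George, Glick, and Ramassamy \cite{AGGR} study cluster structures on the closely related TCD maps.

Several of our tools have precedents. Hyperplanes attached to zigzag paths are the basis of the reconstruction map in \cite{AGPR}, and our frames are a flexible version of them and of the twist. Building a point of the Grassmannian one vertex at a time goes back to \cite{ABCGPT} and \cite[Section 14]{Lam}. Sorting the results by the sequence of strata they visit is an idea of Deodhar \cite{Deo}. The use of generic matrices to induce one matroid from another is classical \cite{PW,Lin}. The polygons in the proof of Proposition \ref{prop:dual} were suggested by t-embeddings and origami maps \cite{KLRR,Gal}.

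\subsection{Structure of the paper}
Section \ref{sec:background} fixes conventions and translates the existence problem into one about edge weights. Section \ref{sec:frames} contains the linear algebra and makes no reference to graphs. We apply it in Section \ref{sec:image} to prove parts (1) and (2) of Theorem \ref{thm:main}. Section \ref{sec:unique} proves part (3) and answers the question about Deodhar components.

\section{Background and main definitions}\label{sec:background}

We collect the facts we need about positroid varieties and configurations. We then show that requiring internal vectors to be nonzero has no effect on existence, provided the graph carries some configuration.

\subsection{Positroid varieties}
Write $[n]=\{1,\ldots,n\}$. A point of $Gr_{k,n}$ is the row span of a complex matrix $A=[v_1\cdots v_n]$, whose columns we view as spanning a $k$-dimensional space $V$. Columns are indexed periodically, so $v_{j+n}=v_j$. The \emph{matroid} of $A$ is $\{J:\Delta_J(A)\neq0\}$. The point $A^\perp=\ker A$ of $Gr_{n-k,n}$ has Pl\"ucker coordinates
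\begin{equation}\label{eq:perp}
\Delta_{[n]\setminus J}(A^\perp)=(-1)^{\sum_{j\in J}j}\Delta_J(A).
\end{equation}

A \emph{bounded affine permutation} of type $(k,n)$ is a bijection $f:\ZZ\to\ZZ$ with $f(j+n)=f(j)+n$, $j\le f(j)\le j+n$, and $\sum_{j=1}^n(f(j)-j)=kn$. For each $m$ the set
\[
\tI_m(f)=\{j : j\le m<f(j)\}
\]
has $k$ elements. They are distinct modulo $n$, so we also regard $\tI_m(f)$ as a subset of $[n]$. These sets form the reverse Grassmann necklace. Every $A\in Gr_{k,n}$ has a bounded affine permutation of type $(k,n)$, namely
\[
f_A(j)=\min\{i\ge j : v_j\in\langle v_{j+1},\ldots,v_i\rangle\}.
\]
The set $\tI_m(f_A)$ indexes the basis chosen greedily from $v_m,v_{m-1},\ldots$. In particular $f_A$ determines the rank of every interval of columns.

The \emph{positroid strata} $\Pi^\circ_f=\{A:f_A=f\}$ are irreducible and locally closed. For a positroid $\cM$, the variety $\Pi_\cM=\{A:\Delta_J(A)=0\text{ for }J\notin\cM\}$ is irreducible and normal, and it is a union of strata. Its dense stratum $\Pi^\circ_\cM$ contains all points with matroid $\cM$. For these facts see \cite{KLS}.

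The columns of the \emph{twist} $\tau(A)$ lie in $V^*$. Column $j$ is zero if $v_j=0$. Otherwise it is the functional dual to $v_j$ in the basis chosen greedily from $v_j,v_{j+1},\ldots$. The twist is an automorphism of each stratum \cite[Corollary 6.8]{MS}.

\subsection{Configurations}
We use the conventions of \cite{AGPR}. A \emph{plabic graph} is a finite bipartite graph $G=(B\cup W,E)$ embedded in a disk, whose boundary vertices $1,\ldots,n$ are white, have degree at most $1$, and are numbered clockwise. It is required to have an \emph{almost perfect matching}, that is, a matching $\pi$ covering all internal vertices. The set $\partial\pi$ of uncovered vertices has size $k=|W|-|B|$, and these sets form a positroid $\cM=\cM_G$.

Let $d(G)$ be the number of edges minus the number of internal vertices. If every component meets the boundary, then $G$ has $d(G)+1$ faces by Euler's formula. The graph is \emph{reduced} if every component meets the boundary, every internal leaf is adjacent to the boundary, and the number of faces has its least possible value $\dim\Pi_\cM+1$. This is equivalent to the definition by zigzag paths \cite{Pos,MS}.

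\begin{definition}[{\cite[Definition 6.4]{AGPR}}]\label{def:config}
A \emph{vector-relation configuration} on $G$ consists of vectors $v_w\in\CC^k$ for $w\in W$ and coefficients $K_e\in\CC$ for $e\in E$. Writing $K_{bw}$ for the sum of the coefficients of the edges from $b$ to $w$, we require that
\begin{itemize}
\item $\sum_wK_{bw}v_w=0$ for each $b\in B$, and the matrix $K=(K_{bw})$ has rank $|B|$,
\item $v_1,\ldots,v_n$ span $\CC^k$, and
\item $v_w\ne0$ for each internal $w$.
\end{itemize}
A \emph{gauge transformation} at an internal vertex multiplies the incident coefficients by some $\lambda\neq0$ and, if the vertex is white, divides its vector by $\lambda$.
\end{definition}

Let $\cC_G$ be the set of configurations modulo gauge and $GL_k$, and let $\cC^\circ_G$ be the subset where all coefficients are nonzero. The \emph{boundary restriction map} $\Phi:\cC_G\to Gr_{k,n}$ takes a configuration to $[v_1\cdots v_n]$. The extensions of $A$ are the points of $\Phi^{-1}(A)$.

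\begin{theorem}[{\cite[Theorem 7.8]{AGPR}}]\label{thm:AGPR}
If $G$ is reduced, then $\Phi$ maps $\cC^\circ_G$ bijectively onto the dense torus
\[
T_G=\{A\in\Pi^\circ_\cM:\Delta_{S_F}(\tau(A))\neq0\text{ for all faces }F\},
\]
where $S_F$ is the set of starting points of the zigzag paths that have $F$ on their left.
\end{theorem}

\subsection{Passing to edge weights}
Given weights $\wt:E\to\CC$, which may vanish, put
\begin{equation}\label{eq:dimer}
D_J=\sum_{\partial\pi=J}\ \prod_{e\in\pi}\wt(e).
\end{equation}
Let $\cI(G)$ be the set of nonzero vectors $(D_J)$ obtained in this way, up to scale.

Call a configuration \emph{weak} if the last requirement of Definition \ref{def:config} is waived. Modulo $GL_k$, a weak configuration is the same as a choice of coefficients with $\Delta_{W\setminus J}(K)\neq0$ for some $J\subseteq[n]$. The vectors are the images of the coordinate vectors in the quotient of $\CC^W$ by the rows of $K$. The boundary point $A$ satisfies $\Delta_J(A)=\pm\Delta_{W\setminus J}(K)=D_J$, where $\wt(e)=\pm K_e$ for a fixed choice of Kasteleyn signs. These statements are \cite[Lemma 6.6, Corollary 6.8, Proposition 7.3]{AGPR}, whose proofs use the nonvanishing of neither the vectors nor the coefficients. Thus $\cI(G)\subseteq\Pi_\cM$ is the set of boundary points of weak configurations.

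Say that $G$ is \emph{admissible} if there is no nonempty $B'\subseteq B$ whose neighborhood consists of exactly $|B'|$ vertices, all of them internal. Every component of an admissible graph meets the boundary, since a component that does not has a perfect matching.

\begin{proposition}\label{prop:admissible}
If $G$ is admissible then $\Phi(\cC_G)=\cI(G)\neq\emptyset$. Otherwise $\cC_G$ is empty.
\end{proposition}

\begin{proof}
A set $B'$ as above imposes $|B'|$ independent relations on $|B'|$ internal vectors, which must then vanish. This proves the second claim.

Let $G$ be admissible. Positive weights show that $\cI(G)\ne\emptyset$. Take a weak configuration in which the set $Z$ of internal vertices with zero vector is nonempty. We will shrink $Z$ without changing the boundary vectors. Choose $J\subseteq[n]$ with $\Delta_{W\setminus J}(K)\neq0$. By Laplace expansion there is a set $B'\subseteq B$ such that the submatrices of $K$ on
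\[
B'\times Z\qquad\text{and}\qquad(B\setminus B')\times(W\setminus(J\cup Z))
\]
are both invertible. The first gives a matching $\mu:B'\to Z$ in $G$. By admissibility some $b_0\in B'$ has a neighbor $w_0\notin Z$. If $w_0$ is internal then $v_{w_0}\neq0$. If it is on the boundary then $b_0$ is its only neighbor, so the invertibility of the second submatrix forces $w_0\in J$, and again $v_{w_0}\neq0$.

Erase the vectors indexed by $Z$ from the relations at $B\setminus B'$. Replace the relation at each $b\in B'\setminus\{b_0\}$ by $v_{\mu(b)}=0$ and the relation at $b_0$ by $v_{\mu(b_0)}-v_{w_0}=0$, and redefine $v_{\mu(b_0)}$ to be $v_{w_0}$. All relations hold. The new matrix is block triangular and invertible on the columns $W\setminus J$. So we have a weak configuration with one fewer zero internal vector.
\end{proof}

\begin{lemma}\label{lem:meets}
The set $\cI(G)$ meets every stratum of $\Pi_\cM$.
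\end{lemma}

\begin{proof}
Positive weights give exactly the positroid cell of $\cM$, and the closure of this cell in the usual topology meets every stratum of $\Pi_\cM$ \cite{Pos,KLS}. So it suffices to show that $\cI(G)$ contains each limit of points coming from positive weights (compare \cite{PSW}). By linear programming duality for bipartite matchings, positive weights can be gauged to lie in $(0,1]$ and to equal $1$ on an almost perfect matching of maximal weight. A subsequence of the gauged weights converges. In the limit some $D_J$ is at least $1$, so the limiting weights realize the limit point.
\end{proof}

\section{Frames}\label{sec:frames}

In this section we describe a point of the Grassmannian by linear functionals, and we determine how they change when consecutive columns are merged.

\subsection{Definition and first properties}

\begin{definition}
Let $f$ have type $(k,n)$ and let $\dim V=k$. Vectors $v_j\in V$ and functionals $h_j\in V^*$, both $n$-periodic in $j$, are \emph{$f$-paired} if
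\[
h_j(v_i)=0\ \text{ for }j<i<f(j),\qquad\qquad h_j(v_j)\neq0\ \text{ when }f(j)>j.
\]
In this case $h=[h_1\cdots h_n]$ is a \emph{frame} of $A=[v_1\cdots v_n]$.
\end{definition}

The twist $\tau(A)$ is a frame of $A$, with $f=f_A$. Indeed, let $j<i<f_A(j)$ and expand $v_i$ in the basis chosen greedily from $v_j,v_{j+1},\ldots$. The coefficient of $v_j$ vanishes, because $v_j\notin\langle v_{j+1},\ldots,v_i\rangle$.

\begin{lemma}\label{lem:frame}\
\begin{enumerate}
\item If $A$ and $h$ are $f$-paired, then $A\in\Pi^\circ_f$ and $\Delta_{\tI_m(f)}(h)\neq0$ for all $m$.
\item In that case, for $p\le q$, the annihilator of $\{v_i:p<i<q\}$ is spanned by the $h_j$ with $[p,q]\subseteq[j,f(j)]$.
\item Any $h$ with $\Delta_{\tI_m(f)}(h)\neq0$ for all $m$ is $f$-paired with a unique $A$ such that $h_j(v_j)=1$ whenever $f(j)>j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrix $(h_j(v_i))$ with $i,j\in\tI_m(f)$ is triangular with nonzero diagonal. So $\tI_m(f)$ indexes a basis among the $v_i$ and a basis among the $h_j$. If $f(j)>j$, then $h_j$ shows that $v_j\notin\langle v_{j+1},\ldots,v_{f(j)-1}\rangle$. Hence $f_A(j)\ge f(j)$ for all $j$, and equality holds because both permutations have type $(k,n)$.

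(2) If $p=q$, the annihilator is $V^*$ and the given functionals include the basis indexed by $\tI_p(f)$. Let $p<q$. The $v_j$ with $j\in\tI_{q-1}(f)$ and $j>p$ form a basis of $\langle v_i:p<i<q\rangle$. The other elements of $\tI_{q-1}(f)$ are the $j$ with $[p,q]\subseteq[j,f(j)]$. Their functionals are independent and vanish on this span, and their number is its codimension.

(3) Put $v_m=0$ if $f(m)=m$. Otherwise let $v_m$ be dual to $h_m$ in the basis indexed by $\tI_m(f)$. These choices are forced, and they satisfy the definition.
\end{proof}

By (1), a frame has rank $k$ and so defines a point of $Gr_{k,n}$. We say that one point of $Gr_{k,n}$ is a frame of another if this holds for some representing matrices. By changing the basis of $V$, either of the two matrices can be prescribed.

\subsection{Duality}
To treat black and white vertices on the same footing, we need frames to behave well under orthogonal complement.

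\begin{proposition}\label{prop:dual}
Let $h$ be a frame of $A\in\Pi^\circ_f$, and define $g$ by $g(f(j))=j+n$. Then $A^\perp\in\Pi^\circ_g$, and moving column $j$ of $h^\perp$ to position $f(j)$ for every $j$ produces a frame of $A^\perp$.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the space of closed polygons in $V$ with sides parallel to the columns of $A$. Precisely, $\mathcal P$ consists of the $n$-periodic sequences $P_m\in V$, $c_m\in\CC$ with $P_m-P_{m-1}=c_mv_m$. The map $(P,c)\mapsto c$ sends $\mathcal P$ onto $\ker A$, and its kernel consists of the constant sequences $P$ with $c=0$. So $\dim\mathcal P=n$.

Put $\lambda_j=h_j(v_j)$ if $f(j)>j$ and $\lambda_j=1$ otherwise. Define $z:\mathcal P\to\CC^n$ by $z_j=\lambda_jc_j+h_j(P_{j-1})$. The pairing conditions give
\begin{equation}\label{eq:z}
z_j=h_j(P_m)\qquad\text{for }j\in\tI_m(f).
\end{equation}
By Lemma \ref{lem:frame}(1), $P_m=0$ as soon as $z$ vanishes on $\tI_m(f)$. It follows that $z$ is injective, hence an isomorphism. It takes the kernel above to the row span of $h$. Let $(P^j,c^j)$ be the preimage of the $j$th coordinate vector. Then $[c^1\cdots c^n]$ maps $\CC^n$ onto $\ker A$ with kernel the row span of $h$, so it represents $h^\perp$.

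For $f(j)\le m<j+n$, no element of $\tI_m(f)$ is congruent to $j$, so $P^j_m=0$. The definition of $z_i$ then gives
\[
c^j_i=0\qquad\text{for }f(j)<i<j+n.
\]
We claim that $c^j_{f(j)}\neq0$ when $f(j)<j+n$. If $f(j)=j$, then $P^j=0$ and $c^j_j=1$. If $j<f(j)<j+n$, then $P^j_{f(j)}=0$, while $h_j(P^j_{f(j)-1})=1$ by \eqref{eq:z}. This proves the claim.

The columns of $A^\perp$ are the coordinate functionals on $\ker A$. We have shown that they are $g$-paired with the sequence that has $c^j$ in position $f(j)$. Since $g$ has type $(n-k,n)$, Lemma \ref{lem:frame}(1) finishes the proof.
\end{proof}

\subsection{Merging columns}
A \emph{step} consists of a color, black or white, and a weakly increasing surjection $\beta:[n]\to[n']$. We extend $\beta$ to $\ZZ$ by $\beta(j+n)=\beta(j)+n'$ and call its fibers \emph{blocks}. For a black step, write $A\to A'$ if there are coefficients $\alpha\in\CC^n$ such that the vectors
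\begin{equation}\label{eq:merge}
v'_i=\sum_{\beta(j)=i}\alpha_jv_j
\end{equation}
span $V$ and represent $A'$. For a white step, write $A\to A'$ if $A^\perp\to A'^\perp$ under the black step with the same $\beta$. Accordingly, the types $(k,n)$ and $(k',n')$ on the two sides of a step are always assumed to satisfy $k=k'$ if it is black and $n-k=n'-k'$ if it is white.

\begin{definition}\label{def:linked}
Fix a step and bounded affine permutations $f,f'$ of types $(k,n)$ and $(k',n')$. Say that $j\in[n]$ is \emph{compatible} with an element of $[n']$ if some integer $i$ congruent to that element modulo $n'$ satisfies
\begin{align*}
[\beta(j),\beta(f(j))]&\subseteq[i,f'(i)]\qquad\text{for a black step,}\\
[\beta(j),\beta(f(j))]&\supseteq[i,f'(i)]\qquad\text{for a white step.}
\end{align*}
A $k$-subset $J\subseteq[n]$ and a $k'$-subset $J'\subseteq[n']$ are \emph{linked} if there is a bijection taking each index to a compatible one, from $J$ to $J'$ for a black step and from $[n]\setminus J$ to $[n']\setminus J'$ for a white step.
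\end{definition}

The next result is the key to the existence theorem. Its point is that the set of allowed matrices $M$ does not depend on $A'$ within its stratum.

\begin{proposition}\label{prop:step}
Let $h$ and $h'$ be frames of $A\in\Pi^\circ_f$ and $A'\in\Pi^\circ_{f'}$. Then $A\to A'$ if and only if there is an $n'\times n$ matrix $M$, vanishing outside the compatible pairs, such that
\[
h=h'M\quad\text{(black step)},\qquad\qquad h^\perp=h'^\perp M\quad\text{(white step)}
\]
as points of the Grassmannian.
\end{proposition}

\begin{proof}
Suppose the step is black, and choose an identification of the ambient spaces of $A$ and $A'$. Consider the condition
\begin{equation}\label{eq:key}
h_j(v'_i)=0\qquad\text{whenever }\beta(j)<i<\beta(f(j)).
\end{equation}
We read it in two ways. First fix $i$. By Lemma \ref{lem:frame}(2) for $A$, the functionals $h_j$ that occur span the annihilator of the vectors in the block $\beta^{-1}(i)$. So \eqref{eq:key} says that each $v'_i$ has the form \eqref{eq:merge}. Now fix $j$ instead. By Lemma \ref{lem:frame}(2) for $A'$, condition \eqref{eq:key} says that each $h_j$ is a linear combination of the $h'_i$ with $i$ compatible with $j$. Thus both assertions are equivalent to the existence of an identification for which \eqref{eq:key} holds.

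For a white step, apply the black case to the frames of $A^\perp$ and $A'^\perp$ given by Proposition \ref{prop:dual}. Column $j$ of $h^\perp$ now has the interval $[f(j),j+n]$, and column $i$ of $h'^\perp$ has the interval $[f'(i),i+n']$. The inclusion $[\beta(f(j)),\beta(j)+n']\subseteq[f'(i),i+n']$ is equivalent to the white compatibility condition.
\end{proof}

Now fix a sequence of steps numbered $1,\ldots,r$ and a sequence $\ff=(f_0,\ldots,f_r)$, where step $t$ leads from the type $(k_t,n_t)$ of $f_t$ to the type of $f_{t-1}$. An \emph{$\ff$-chain} is a sequence $A_r\to\cdots\to A_0$ with $A_t\in\Pi^\circ_{f_t}$ for all $t$.

\begin{definition}\label{def:families}
For $0\le t\le r$ and $m\in[n_t]$, let $\cS_{t,m}(\ff)$ be the family of sets $J_0$ for which there is a sequence $J_0,J_1,\ldots,J_t=\tI_m(f_t)$ in which consecutive sets are linked.
\end{definition}

\begin{proposition}\label{prop:chain}
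A point $A_0\in\Pi^\circ_{f_0}$ is the end of an $\ff$-chain if and only if every $\cS_{t,m}(\ff)$ contains a set $J$ with $\Delta_J(\tau(A_0))\neq0$. In particular, these points form an open subset of $\Pi^\circ_{f_0}$.
\end{proposition}

\begin{proof}
Let $\cT_0$ be the matroid of $h^0=\tau(A_0)$, and let $\cT_t$ be the family of sets linked to a member of $\cT_{t-1}$. The stated condition says that $\tI_m(f_t)\in\cT_t$ for all $t$ and $m$.

For $M$ as in Proposition \ref{prop:step}, the Cauchy--Binet formula gives
\[
\Delta_J(h'M)=\sum_{J'}\Delta_{J'}(h')\sum_{\sigma:J\to J'}\pm\prod_{j\in J}M_{\sigma(j)j},
\]
where $\sigma$ runs over the bijections taking each index to a compatible one. Different pairs $(J',\sigma)$ give different monomials. So $\Delta_J(h'M)$ can be nonzero only if $J$ is linked to a member of the matroid of $h'$, and for generic $M$ it is nonzero for all such $J$. By \eqref{eq:perp}, the same holds for the point $h$ defined by $h^\perp=h'^\perp M$ in a white step.

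Suppose there is a chain, and choose a frame $h^t$ of $A_t$ for each $t\geq1$. By Proposition \ref{prop:step} and induction, the matroid of $h^t$ is contained in $\cT_t$. This matroid contains each $\tI_m(f_t)$ by Lemma \ref{lem:frame}(1), so the condition holds.

Conversely, assume the condition, and suppose that we have found $A_{t-1}$ with a frame $h^{t-1}$ whose matroid is $\cT_{t-1}$. Since $\cT_t$ is nonempty, a generic $M$ produces from $h^{t-1}$ a point $h^t$ of $Gr_{k_t,n_t}$ with matroid exactly $\cT_t$. By Lemma \ref{lem:frame}, $h^t$ is a frame of some $A_t\in\Pi^\circ_{f_t}$. By Proposition \ref{prop:step}, $A_t\to A_{t-1}$.
\end{proof}

\section{The image of the boundary restriction map}\label{sec:image}

Let $G$ be an admissible plabic graph. We break $G$ into steps and then apply Proposition \ref{prop:chain}.

\subsection{Peeling the graph}
We temporarily allow graphs $\Gamma$ whose boundary vertices, still of degree at most $1$, have either color. For an almost perfect matching $\pi$, let $\partial\pi$ consist of the uncovered white boundary vertices and the covered black ones. These sets form a positroid $\cM_\Gamma$, as one sees by moving each black boundary vertex inside and joining it to a new white one. Give each edge two weights $x_e,y_e\in\CC$, put
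\[
D_J(\Gamma)=\sum_{\partial\pi=J}\ \prod_{e\in\pi}x_e\prod_{e\notin\pi}y_e,
\]
and let $\cI(\Gamma)$ be the set of nonzero vectors $(D_J(\Gamma))$ up to scale. For $\Gamma=G$ this agrees with \eqref{eq:dimer}: take $\wt(e)$ to be $x_e$ times the product of the $y_{e'}$ over the other edges $e'$ at the black endpoint of $e$.

Call a step \emph{trivial} if $\beta$ is the identity. Such a step multiplies $\Delta_J$ by $\prod_{j\in J}\alpha_j$ if it is black and by $\prod_{j\notin J}\alpha_j$ if it is white. Each $\alpha_j$ can be absorbed into one of the two weights of the edge at $j$, and if $j$ is isolated then $\alpha_j$ at most rescales the whole vector. Hence $\cI(\Gamma)$ is stable under trivial steps.

Suppose an edge $e$ joins the boundary vertex $j$ to an internal vertex $u$ of degree $q+1\ge2$. To \emph{peel} $u$, delete $j$ and $e$, pull $u$ along $e$ to the boundary, and split it into $q$ boundary vertices of degree $1$ with the color of $u$. Number these $j,\ldots,j+q-1$ and shift the later numbers accordingly. Let $\beta$ be the map from new numbers to old ones, which collapses this block to $j$.

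Starting from $\Gamma_0=G$, peel vertices in any order for as long as possible, obtaining $\Gamma_1,\ldots,\Gamma_\ell$. This order is fixed from now on. We attach two steps to the passage from $\Gamma_{s-1}$ to $\Gamma_s$. Step $2s$ has the color of the peeled vertex and the map $\beta$ above, and step $2s-1$ is the trivial step of the opposite color. Put $r=2\ell$.

Every component of every $\Gamma_s$ meets the boundary. So each component of $\Gamma_\ell$ is an isolated boundary vertex, a boundary vertex joined to an internal leaf, or a \emph{chord} joining two boundary vertices.

\begin{proposition}\label{prop:peel}
We have $\cI(\Gamma_\ell)=\Pi_{\cM_{\Gamma_\ell}}$. For $1\le s\le\ell$, the set $\cI(\Gamma_{s-1})$ consists of the points obtained from points of $\cI(\Gamma_s)$ by step $2s$ followed by step $2s-1$.
\end{proposition}

\begin{proof}
The points of $\Pi_{\cM_{\Gamma_\ell}}$ are direct sums with one summand for each component. A chord contributes an arbitrary line in $\CC^2$, and each other component contributes a fixed subspace of $\CC$. Up to sign, the Pl\"ucker coordinates are the products of one coordinate from each line. As the components do not cross, the number of elements of $J\in\cM_{\Gamma_\ell}$ strictly between the two ends of a chord is independent of $J$. The signs can therefore be absorbed into the lines. The coordinates of the lines then play the role of $x_e,y_e$, which proves the first claim.

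For the second claim we use downward induction on $s$, so that $\cI(\Gamma_s)$ is known to lie in a Grassmannian. Suppose the peeled vertex $u$ is black, and give the common edges of the two graphs the same weights. A matching of $\Gamma_{s-1}$ uses either $e$ or exactly one other edge at $u$. So for sets $J$ of boundary vertices other than $j$,
\[
D_J(\Gamma_{s-1})=x_eD_J(\Gamma_s),\qquad D_{J\cup\{j\}}(\Gamma_{s-1})=y_e\sum_{\beta(i)=j}D_{J\cup\{i\}}(\Gamma_s).
\]
This is the effect of the black step that replaces the block by $y_e$ times its sum, followed by the trivial white step with $\alpha_j=x_e$ and all other coefficients $1$. If the final vector is nonzero, then so are the earlier ones. Arbitrary coefficients in the two steps give nothing more, since they differ from these by trivial steps applied to $\cI(\Gamma_s)$ and $\cI(\Gamma_{s-1})$.

If $u$ is white, exchange all colors. This replaces each $\partial\pi$ by its complement. By \eqref{eq:perp} and stability under trivial steps, it replaces $\cI(\Gamma)$ by the set of orthogonal complements of its points. So the white case follows from the black one.
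\end{proof}

\subsection{The existence criterion}

\begin{definition}\label{def:itinerary}
An \emph{itinerary} for $G$ is a sequence $\ff=(f_0,\ldots,f_r)$ of bounded affine permutations such that $f_t$ has the same type as the positroid of $\Gamma_{\lfloor t/2\rfloor}$, and $\Pi^\circ_{f_r}\subseteq\Pi_{\cM_{\Gamma_\ell}}$.
\end{definition}

The last condition leaves three choices for each chord of $\Gamma_\ell$, since its line is either one of the two coordinate axes or neither.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Proposition \ref{prop:admissible}, $G$ is admissible, and $A$ extends if and only if $A\in\cI(G)$. By Proposition \ref{prop:peel}, this means that there is a sequence $A_r\to\cdots\to A_0=A$ with $A_r\in\Pi_{\cM_{\Gamma_\ell}}$. Since $\Pi_{\cM_{\Gamma_\ell}}$ is a union of strata, such a sequence is the same as an $\ff$-chain for some itinerary $\ff$. Proposition \ref{prop:chain} now gives the criterion.

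The matroid of $\tau(A)$ determines $f_{\tau(A)}=f_A$, so it determines the answer. The points that extend form an open subset of each stratum by Proposition \ref{prop:chain}. For a stratum in $\Pi_\cM$ this subset is nonempty by Lemma \ref{lem:meets}, and hence dense.
\end{proof}

\begin{corollary}
If $A$ is defined over a subfield of $\CC$ and has an extension, then it has an extension defined over the same subfield.
\end{corollary}

\begin{proof}
The generic matrices in Proposition \ref{prop:chain} can be taken to be rational. All the other constructions leading from an itinerary to a configuration are linear algebra over the given field.
\end{proof}

\begin{remark}
For admissible $G$ and rational $A$, an itinerary and one sequence of linked sets for each pair $(t,m)$ form a certificate of extendability that can be checked in polynomial time. We do not know whether such a certificate can always be found in polynomial time.
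\end{remark}

\subsection{The dense stratum}
The \emph{generic itinerary} $\ff^G$ is the one whose term $f_t$ is the permutation of the dense stratum for $\Gamma_{\lfloor t/2\rfloor}$. Peeling identifies the faces of all the $\Gamma_s$, and every face of $\Gamma_\ell$ touches the boundary. Given a face $F$, let $s$ be minimal such that $F$ contains a boundary segment of $\Gamma_s$, say the one from $m$ to $m+1$. Define
\[
\cS_F=\cS_{2s,m}(\ff^G).
\]

\begin{lemma}\label{lem:faces}
The family $\cS_F$ does not depend on the choice of $m$. Every family $\cS_{t,m}(\ff^G)$ contains $\cS_F$, where $F$ is the face of $\Gamma_{\lfloor t/2\rfloor}$ along the segment from $m$ to $m+1$.
\end{lemma}

\begin{proof}
Suppose a face of some $\Gamma_s$ contains two segments, starting at $m$ and at $m'>m$. An arc through the face separates the graph, so the positroid is a direct sum over $\{m+1,\ldots,m'\}$ and its complement. The greedy bases starting backward from $m$ and from $m'$ therefore agree. This proves the first claim, and it shows that for each $t$ the family $\cS_{t,m}(\ff^G)$ depends only on the face.

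The segments at stage $t$ that are already present at stage $t-1$ are those with $\beta(m)<\beta(m+1)$. By induction on $t$, it remains to show for such $m$ that $\tI_m(f_t)$ is linked to $\tI_{\beta(m)}(f_{t-1})$. The weights $x_e=y_e=1$ give an $\ff^G$-chain, so by Proposition \ref{prop:chain} the set $\tI_m(f_t)$ is linked to some $J'$.

If the step is black, each $j\in\tI_m(f_t)$ satisfies $\beta(j)\le\beta(m)<\beta(f_t(j))$, so every index compatible with $j$ lies in $\tI_{\beta(m)}(f_{t-1})$. If the step is white, each index outside $\tI_m(f_t)$ has a representative with $m-n<j\le f_t(j)\le m$. Every compatible index then has a representative with $\beta(m)-n'<i\le f_{t-1}(i)\le\beta(m)$, and so lies outside $\tI_{\beta(m)}(f_{t-1})$. Here $n=n_t$ and $n'=n_{t-1}$. In both cases $J'=\tI_{\beta(m)}(f_{t-1})$ by cardinality.
\end{proof}

We discard the other itineraries by a dimension count. Let $X$ be the set of tuples consisting of a point $A_r\in\Pi_{\cM_{\Gamma_\ell}}$ and coefficients $\alpha$ for each step, such that the resulting matrices $A_{r-1},\ldots,A_0$ all have full rank. It is open in the product of $\Pi_{\cM_{\Gamma_\ell}}$ with an affine space, so it is irreducible. Let $X_\ff\subseteq X$ be the locally closed subset where the $A_t$ form an $\ff$-chain.

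\begin{lemma}\label{lem:fibers}
The map $X_\ff\to\Pi^\circ_{f_0}$ has open image, and its nonempty fibers all have the same dimension.
\end{lemma}

\begin{proof}
Openness is part of Proposition \ref{prop:chain}. The statement makes sense for any sequence of steps, and we use induction on their number, the case of no steps being clear. Fix $A_0$, and let $Y$ be the set of pairs $(A_1,\alpha)$ with $A_1\in\Pi^\circ_{f_1}$ that produce $A_0$ under step $1$. We claim that $Y$, if nonempty, is irreducible of a dimension that does not depend on $A_0$. This suffices, because by induction the fiber over $A_0$ maps onto an open subset of $Y$ with fibers of a fixed dimension.

By passing to complements we may assume that the step is black. Fix a matrix $[v'_1\cdots v'_{n'}]$ for $A_0$. For $(A_1,\alpha)\in Y$, a unique matrix for $A_1$ satisfies \eqref{eq:merge}. Consider the triples $(h,A_1,\alpha)$ in which $h$ is a frame of this matrix, normalized as in Lemma \ref{lem:frame}(3). By the proof of Proposition \ref{prop:step}, the $h$ that occur form the open subset of the vector space \eqref{eq:key} on which all $\Delta_{\tI_m(f_1)}(h)$ are nonzero. The dimension of that vector space is determined by the ranks of intervals of columns of $A_0$, hence by $f_0$ and $f_1$. The frame $h$ determines $A_1$. Then $\alpha$ ranges over the solutions of \eqref{eq:merge}, a consistent linear system whose rank is determined by $f_1$. So the triples form an affine bundle over an irreducible base, and their dimension is independent of $A_0$. Forgetting $h$ maps them onto $Y$, and the fibers are affine spaces whose dimension is determined by $f_1$. The claim follows.
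\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
At every point of $X$, both $A_{2s}$ and $A_{2s+1}$ lie in $\cI(\Gamma_s)\subseteq\Pi_{\cM_{\Gamma_s}}$. So $X_{\ff^G}$ is open in $X$, and the weights $x_e=y_e=1$ show that it is nonempty. Hence $\dim X_\ff<\dim X$ for every other itinerary.

Let $A\in\Pi^\circ_\cM$ have an extension. Its fiber in $X$ is nonempty, so it has dimension at least $\dim X-\dim\Pi_\cM$. By Lemma \ref{lem:fibers}, the part of this fiber in $X_\ff$ is either empty or of dimension $\dim X_\ff-\dim\Pi_\cM$. The fiber must therefore meet $X_{\ff^G}$. Thus a point of $\Pi^\circ_\cM$ extends if and only if it is the end of an $\ff^G$-chain. Now apply Proposition \ref{prop:chain} and Lemma \ref{lem:faces}.
\end{proof}

\begin{example}
In Example \ref{ex:square}, peel $b_1$ first. This exposes the internal face $F$ between the new boundary vertices $1$ and $2$. The generic itinerary has $f_0(i)=f_1(i)=i+2$, and step $1$ links each set only to itself. Step $2$ is black. On $1,\ldots,5$, the map $\beta$ takes the values $1,1,2,3,4$ and $f_2$ takes the values $4,3,5,7,6$. So $\tI_1(f_2)=\{1,4\}$. The intervals $[1,4]$ and $[4,7]$ are sent by $\beta$ to $[1,3]$ and $[3,5]$, whence $\cS_F=\{\{1,3\}\}$. Columns $1$ and $3$ of $\tau(A)$ vanish on $v_2$ and $v_4$ respectively, so we recover the condition $\Delta_{24}(A)\neq0$.

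Now subdivide the edge at vertex $1$ by a black vertex and a white vertex $u_1$, and join $u_1$ to $b_2$. The new graph is not reduced. Every $A$ in the dense stratum extends to it: place $v_1$ at $u_1$, $v_4$ at $u_4$, and a generic vector at $u_2$. This includes the points with $\Delta_{13}=\Delta_{24}=0$, which lie in the torus of no reduced graph. So the image of $\Phi$ need not be a union of tori $T_H$.
\end{example}

\section{Uniqueness}\label{sec:unique}

The \emph{support} of a configuration is the graph obtained from $G$ by deleting the edges with $K_e=0$. We will show that the support alone decides whether a configuration is determined by its boundary vectors. All subgraphs of $G$ in this section contain every vertex of $G$.

\subsection{Tight graphs}
A point of $\cC_G$ is specified by $A\in Gr_{k,n}$, a line $L_w\subseteq V$ for each internal white vertex, and a point of $\mathbb P(\bigoplus_{e=\overline{bw}}L_w)$ for each black vertex $b$, where $L_w$ stands for a copy of $\CC$ if $w$ is on the boundary. The relations are closed conditions and the rank condition is open. So $\cC_G$ is a locally closed subvariety of a tower of projective bundles over $Gr_{k,n}$. In particular it is separated, and $\Phi$ is a morphism.

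For $H\subseteq G$, the configurations with support contained in $H$ form a closed subset $\cC_H$, and those with support equal to $H$ form the subset $\cC^\circ_H$. By Proposition \ref{prop:admissible}, $\cC_H$ is nonempty exactly when $H$ is an admissible plabic graph. In that case it is the image of an open subset of the space of coefficients on $H$, under a morphism whose fibers are the gauge orbits. The gauge action is free, since each support is admissible and so connects every vertex to the boundary. Hence $\cC_H$ is irreducible of dimension $d(H)$. Its image is dense in $\Pi_{\cM_H}$ by Theorem \ref{thm:main}(1), so
\begin{equation}\label{eq:dim}
\dim\cC_H=d(H)\ge\dim\Pi_{\cM_H}.
\end{equation}

\begin{lemma}\label{lem:tight}
A plabic graph $H$ is tight if and only if it is admissible and $d(H)=\dim\Pi_{\cM_H}$. In that case $\Phi$ maps $\cC^\circ_H$ bijectively onto $T_H$.
\end{lemma}

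\begin{proof}
Suppose $H$ has an internal white leaf $w$ with neighbor $b$, and let $H^-$ be obtained by deleting both. Every almost perfect matching pairs $w$ with $b$, so the positroid is unchanged. Moreover $d(H^-)=d(H)+2-\deg b$, and each configuration on $H$ restricts to one on $H^-$.

If $\deg b=2$, then the other neighbor $w'$ of $b$ is either internal or an isolated boundary vertex of $H^-$. In the second case it belongs to every member of the positroid, so in both cases $v_{w'}\neq0$. Up to gauge there is then exactly one way to choose $v_w$ and two nonzero coefficients at $b$. Thus removing a twig gives a bijection $\cC^\circ_H\to\cC^\circ_{H^-}$. By Theorem \ref{thm:AGPR}, tight graphs have all the stated properties.

Conversely, let $H$ be admissible with $d(H)=\dim\Pi_{\cM_H}$. By admissibility, every component meets the boundary and every black leaf is adjacent to the boundary. If there is no internal white leaf, then $H$ is reduced. Otherwise take $w$ and $b$ as above, so that $\deg b\ge2$. The graph $H^-$ carries a configuration, and \eqref{eq:dim} for $H^-$ forces $\deg b=2$. So $w$ and $b$ form a twig, and $H^-$ is tight by induction.
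\end{proof}

\subsection{The fibers of $\Phi$}

\begin{proposition}\label{prop:rigid}
Let $x\in\cC_G$ have support $H$. If $H$ is rigid, then $x$ is the only extension of $\Phi(x)$. If $H$ is not rigid, then the fiber of $\Phi$ has positive dimension at $x$.
\end{proposition}

\begin{proof}
Suppose some $H'$ with $H\subseteq H'\subseteq G$ is not tight. It is admissible, because $x\in\cC_{H'}$. By Lemma \ref{lem:tight} and \eqref{eq:dim}, $\Phi$ maps the irreducible variety $\cC_{H'}$ to a variety of smaller dimension. So its fiber has positive dimension at $x$.

Suppose $H$ is rigid. The configurations whose support contains $H$ form a nonempty open set
\[
U=\bigsqcup_{H\subseteq H'\subseteq G}\cC^\circ_{H'}
\]
in the irreducible variety $\cC_G$. By Lemma \ref{lem:tight}, $\Phi$ is injective on each piece, so $\Phi:U\to\Pi_\cM$ has finite fibers. It is dominant and injective on the dense open piece $\cC^\circ_G$, so it is birational. Since $\Pi_\cM$ is normal, Zariski's main theorem shows that it is an open immersion. Let $\Psi:\Phi(U)\to U$ be its inverse. The morphism $\Psi\circ\Phi$ is defined on the open set $\Phi^{-1}(\Phi(U))$ and is the identity on its dense subset $U$. By separatedness it is the identity on all of $\Phi^{-1}(\Phi(U))$. Hence each point of $\Phi(U)$ has only one preimage in $\cC_G$.
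\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
If $A\in T_H$ with $H$ rigid, then $A$ has an extension with support $H$ by Lemma \ref{lem:tight}, and no other extension by Proposition \ref{prop:rigid}. If $A$ lies in no such torus, then by Lemma \ref{lem:tight} no extension of $A$ has rigid support. By Proposition \ref{prop:rigid} there are then either no extensions or infinitely many.
\end{proof}

When the positroid variety is smooth, for instance when it is the whole Grassmannian, rigidity can be tested one edge at a time.

\begin{corollary}
Suppose $G$ is reduced and $\Pi_\cM$ is smooth. An admissible subgraph $H$ is rigid if and only if $G\setminus e$ is tight for each edge $e$ not in $H$.
\end{corollary}

\begin{proof}
The condition is necessary by definition. Suppose $H$ is not rigid and take $x\in\cC^\circ_H$. The fiber through $x$ has positive dimension, so the inverse of the birational morphism $\Phi$ is not regular at $\Phi(x)$. As the target is smooth, $x$ lies on an irreducible divisor whose image has codimension at least $2$ \cite[Chapter 2, Section 4.4]{Sha}. This divisor misses $\cC^\circ_G$, where $\Phi$ is injective. So it equals $\cC_{G\setminus e}$ for some edge $e$, and $e$ is not in $H$ because the divisor contains $x$. The inequality \eqref{eq:dim} is strict for $G\setminus e$, which is therefore not tight.
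\end{proof}

\subsection{Comparison with the Deodhar decomposition}
The Deodhar decomposition divides each positroid stratum into finitely many locally closed components, each isomorphic to some $(\CC^*)^p\times\CC^q$ \cite{Deo,TW}. We end by testing the suggestion recorded in \cite[Section 8]{AGPR}.

\begin{corollary}\label{cor:deodhar}
Let $G$ be reduced. Then $\Phi(\cC_G)\cap\Pi^\circ_\cM=T_G$. If $\Phi(\cC_G)$ is a union of Deodhar components, then $T_G$ is the dense Deodhar component of $\Pi^\circ_\cM$.
\end{corollary}

\begin{proof}
A configuration with $K_e=0$ has its boundary point in $\Pi_{\cM_{G\setminus e}}$. This is a union of strata, and by \eqref{eq:dim} its dimension is less than $d(G)=\dim\Pi_\cM$. So it misses $\Pi^\circ_\cM$, and the first claim follows from Theorem \ref{thm:AGPR}.

The dense Deodhar component meets $T_G$. If the image of $\Phi$ is a union of components, then by the first claim this component is contained in $T_G$. A torus contains no affine line, so the component is itself a torus. A morphism of tori is a translate of a homomorphism and therefore has closed image. Being dense, the component is all of $T_G$.
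\end{proof}

\begin{example}
The graph of Example \ref{ex:square} and its rotation by one boundary vertex are reduced graphs for $Gr_{2,4}$ with different tori, given in the dense stratum by $\Delta_{24}\neq0$ and by $\Delta_{13}\neq0$. So for at least one of them the image of $\Phi$ is not a union of Deodhar components. Relabeling the boundary does not help in general. The $14$ triangulations of a hexagon give $14$ different tori in $Gr_{2,6}$, while rotations and reflections produce at most $12$ Deodhar decompositions.
\end{example}

\end{document}
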